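\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\begin{document}

\title{A short proof of the degree sequence Koml\'os theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyde, Liu and Treglown [SIAM J.\ Discrete Math., 2019] strengthened Koml\'os' theorem on almost perfect $H$-tilings by replacing its minimum degree hypothesis with a weaker hypothesis on the degree sequence. We give a short proof of their theorem. It consists of choosing one tiling of maximum weight and counting the edges among the uncovered vertices. The Regularity lemma is not needed, and the only result quoted in the proof is the Erd\H{o}s--Stone theorem.
\end{abstract}

\maketitle

\begin{center}MSC2020: 05C35, 05C70.\end{center}

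\section{Introduction}

Many results in extremal graph theory say that a graph with large degrees contains many disjoint copies of a fixed graph $H$. A family of vertex-disjoint copies of $H$ in a graph $G$ is an \emph{$H$-tiling}, and it is \emph{perfect} if no vertex of $G$ is left uncovered. The model result is the Hajnal--Szemer\'edi theorem~\cite{hs}: when $r$ divides $n$, minimum degree $(1-1/r)n$ forces a perfect $K_r$-tiling in an $n$-vertex graph.

For general $H$, the minimum degree needed to cover almost all vertices was found by Koml\'os. Suppose that $\chi(H)\geq 2$, and let $\sigma(H)$ be the least size of a colour class over all proper $\chi(H)$-colourings of $H$. The relevant parameter is the \emph{critical chromatic number} $\chi_{cr}(H):=(\chi(H)-1)|H|/(|H|-\sigma(H))$.

\begin{thm}[Koml\'os~\cite{komlos}]\label{kom}
Fix $H$ and $\eta>0$. If $n$ is sufficiently large, then each $n$-vertex graph with minimum degree at least $(1-1/\chi_{cr}(H))n$ has an $H$-tiling that leaves at most $\eta n$ vertices uncovered.
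\end{thm}

It is not necessary for every vertex to reach these thresholds. Balogh, Kostochka and Treglown~\cite{bkt} conjectured a degree sequence version of the Hajnal--Szemer\'edi theorem. Treglown~\cite{treg} proved it asymptotically, and Li and Zhang~\cite{lz} have recently settled the case of triangles. The purpose of this paper is to give a short proof of the corresponding strengthening of Theorem~\ref{kom}.

\begin{thm}[Hyde, Liu and Treglown~{\cite[Theorem 1.4]{hlt}}]\label{main}
Let $H$ be a graph on $h$ vertices with $\chi(H)=r\geq 2$, and put $\sigma:=\sigma(H)$ and $\omega:=(h-\sigma)/(r-1)$. For every $\eta>0$ there is an $n_0=n_0(\eta,H)$ with the following property. If a graph $G$ has $n\geq n_0$ vertices and its degrees $d_1\leq\dots\leq d_n$ satisfy
\[
d_i\geq\Big(1-\frac{\omega+\sigma}{h}\Big)n+\frac{\sigma}{\omega}\,i\qquad\text{for all }1\leq i\leq\frac{\omega n}{h},
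\]
then some $H$-tiling in $G$ leaves at most $\eta n$ vertices uncovered.
\end{thm}

Since $1/\chi_{cr}(H)=\omega/h$, about $\omega n/h$ vertices may fall below the bound in Theorem~\ref{kom}. Examples showing that the hypothesis is sharp in several senses are given in~\cite[Section 3]{hlt}. For related results on perfect tilings, see~\cite{hjl,ht}.

Hladk\'y, Hu and Piguet~\cite{hhp} reproved Koml\'os' theorem using linear programming duality for graphons, but the only earlier proof of Theorem~\ref{main} that we know of is the original one. That proof first treats a version with an extra $\eta n$ in the degree condition, quoting the case $\sigma=\omega$ from~\cite{treg}. It applies the Regularity lemma, transfers the degree condition to the reduced graph and its blow-ups, runs two nested iterations on these blow-ups, and finally embeds the resulting tiling into $G$. Our proof takes place in $G$ itself, uses the degree condition as stated, and includes the case $\sigma=\omega$.

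Several of its ingredients come from earlier work. The reduction to bottle graphs is due to Koml\'os~\cite{komlos}. Our two local moves are versions of the expanding and swapping moves of~\cite{hlt}. That paper also measures swaps by a sum of positions in the degree order (as does~\cite{lz}), and reaches a contradiction by finding a tile among the uncovered vertices. The device of avoiding regularity by cutting large complete multipartite tiles into smaller ones is used, for balanced tiles and minimum degree, by Wang and Wei~\cite[Section 3]{ww}, who adapt it from DeBiasio, Faizullah and Khan~\cite{dfk}. See Lang~\cite{lang} for a different regularity-free approach to tilings.

We add two observations. First, a single vertex weight increases under both moves, so one extremal choice can replace the nested iterations. Second, the degree condition is an upper bound on a superadditive set function. Summing this function over the uncovered vertices bounds the number of edges they span from below, with room to spare in the Erd\H{o}s--Stone theorem. Hence no degree sequence has to be passed to another graph, and no error term is needed.

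\smallskip

{\noindent\bf Organisation of the paper.}
Section~\ref{notation} fixes notation. In Section~\ref{reduce} we reduce Theorem~\ref{main} to the case of bottle graphs and outline the argument. Section~\ref{tools} contains three short lemmas, which are combined in Section~\ref{almost}. We comment on the size of $n_0$ in Section~\ref{conc}.

\section{Notation and Definitions}\label{notation}

We write $[n]:=\{1,\dots,n\}$ and $z^+:=\max\{z,0\}$. For a vertex $x$ and a vertex set $S$ of a graph $G$, let $\bar d(x,S):=|S\setminus N(x)|$, where $N(x)$ is the neighbourhood of $x$. Thus $x$ itself is counted when $x\in S$. The \emph{blow-up} $F(t)$ of a graph $F$ has $t$ clones of each vertex of $F$, two clones being adjacent exactly when their originals are.

For integers $r\geq 2$ and $1\leq\sigma\leq\omega$, the \emph{$r$-partite bottle graph with neck $\sigma$ and width $\omega$} is the complete $r$-partite graph with class sizes $\sigma,\omega,\dots,\omega$. Its classes of largest size are called \emph{wide}. So $r-1$ classes are wide if $\sigma<\omega$, and all $r$ are wide if $\sigma=\omega$. A blow-up of a bottle graph is again a bottle graph.

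Copies need not be induced. A copy of a bottle graph comes with a fixed partition into classes, and we often identify it with its vertex set. The members of a tiling are its \emph{tiles}. We freely use that $F(t)$ has a perfect $F(m)$-tiling whenever $m$ divides $t$.

\section{Deriving Theorem~\ref{main} from a special case}\label{reduce}

\begin{thm}\label{bottle}
Let $B$ be the $r$-partite bottle graph with neck $\sigma$ and width $\omega$, and put $h:=|B|$, $a:=\sigma/h$ and $b:=\omega/h$. Let $\eta>0$ and let $n$ be sufficiently large. If the degrees $d_1\leq\dots\leq d_n$ of an $n$-vertex graph $G$ satisfy
\begin{equation}\label{deg}
d_i\geq(1-a-b)n+\frac ab\, i\qquad\text{for all }1\leq i\leq bn,
\end{equation}
then some $B$-tiling in $G$ leaves at most $\eta n$ vertices uncovered.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Take an $r$-colouring of $H$ with a class of size $\sigma$. The other classes have average size $\omega\geq\sigma$. Permuting them cyclically, we see that $r-1$ copies of $H$ perfectly tile the $r$-partite bottle graph with neck $(r-1)\sigma$ and width $(r-1)\omega$. For this bottle graph, (\ref{deg}) is exactly the hypothesis of Theorem~\ref{main}, so Theorem~\ref{bottle} gives the result.
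\end{proof}

{\noindent\bf Outline of the proof of Theorem~\ref{bottle}.}
Give the vertices positive weights that decrease along the degree order, and take a heaviest tiling by a blow-up of $B$. If many uncovered vertices attach well to a tile, then we can gain weight at the cost of passing to smaller tiles. We choose the size of the blow-up so that smaller tiles offer almost no gain, so such attachments are rare. We then define the \emph{excess} of a vertex $x$ in a set $S$, which compares $\bar d(x,S)$ with what~(\ref{deg}) would permit if $S$ were the whole graph. Up to small errors, a typical uncovered vertex has excess at most zero in $V(G)$ and at least zero in almost every tile. So its excess in the uncovered set $U$ is at most zero. If $U$ were large, this would make $G[U]$ dense enough to contain another tile.

\section{Tools for proving Theorem~\ref{bottle}}\label{tools}

\begin{thm}[Erd\H{o}s and Stone~\cite{es}]\label{es}
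Let $F$ be a graph with $\chi(F)=r\geq 2$ and let $\varepsilon>0$. If $u$ is sufficiently large, then every $F$-free graph on $u$ vertices has at most $\big(1-\frac1{r-1}+\varepsilon\big)\frac{u^2}{2}$ edges.
\end{thm}

In this section and the next, $B$ and $G$ are as in Theorem~\ref{bottle}. Note that $0<a\leq b$ and $a+(r-1)b=1$. We fix an integer $p\geq2$, put $\delta:=1/p$, and assume that $n$ is large in terms of $B$ and $p$. Label the vertices so that $V:=V(G)=[n]$ and vertex $x$ has degree $d_x$.

For $x\in V$ let $L_x:=\{v\in V: v\leq x+\delta n\}$. For $S\subseteq V$ put
\[
f_x(S):=b|S|+\Big(a|S|-\frac ab\,|S\cap L_x|\Big)^+
\qquad\text{and}\qquad
\varphi_x(S):=\bar d(x,S)-f_x(S).
\]
We call $\varphi_x(S)$ the \emph{excess} of $x$ in $S$. Since $f_x(S)\leq(a+b)|S|\leq|S|$ and $(y+z)^+\leq y^++z^+$, all disjoint $S,S'\subseteq V$ satisfy
\begin{equation}\label{super}
\varphi_x(S)\geq-|S|\qquad\text{and}\qquad\varphi_x(S\cup S')\geq\varphi_x(S)+\varphi_x(S').
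\end{equation}
The first lemma expresses the degree condition and Theorem~\ref{es} in terms of excess.

\begin{lem}\label{excess}\leavevmode
\begin{itemize}
\item[(a)] Every $x\in V$ satisfies $\varphi_x(V)\leq\delta n$.
\item[(b)] If $G[U]$ is $B(M)$-free and $u:=|U|$ is sufficiently large in terms of $B$ and $M$, then $\sum_{x\in U}\varphi_x(U)\geq abu^2/4$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $x\leq bn$, then $\bar d(x,V)\leq(a+b)n-\frac ab x$ by~(\ref{deg}), while $f_x(V)\geq(a+b)n-\frac ab(x+\delta n)$. If $x>bn$, then $\bar d(x,V)\leq n-d_{\lfloor bn\rfloor}\leq bn+1$, while $f_x(V)\geq bn$.

(b) We have $\frac1{r-1}=b+\frac a{r-1}\geq b+ab$. So Theorem~\ref{es} with $\varepsilon=ab/4$ gives
\[
\sum_{x\in U}\bar d(x,U)=u^2-2e(G[U])\geq\Big(b+\frac{3ab}4\Big)u^2.
\]
On the other hand, the $i$th smallest element $x$ of $U$ has $|U\cap L_x|\geq i$. Hence
\[
\sum_{x\in U}f_x(U)\leq bu^2+\frac ab\sum_{i\geq1}(bu-i)^+\leq\Big(b+\frac{ab}2\Big)u^2.\qedhere
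\]
\end{proof}

We now turn to the excess in a single tile. For the rest of this section let $m\in\mathbb N$, let $s:=rhm$, and let $K$ be a copy of $B(ps)$ in $G$. Write $k:=|K|=hps$, and note that $\omega s\leq\delta k$.

\begin{define}\label{improve}
A \emph{piece} of $K$ is a copy of $B(s)$ formed by taking exactly a $1/p$ fraction of each class of $K$. A vertex $x\notin K$ \emph{improves} $K$ if there is a piece $P$ for which one of the following holds:
\begin{itemize}
\item[(i)] all wide classes of $P$ lie in $N(x)$;
\item[(ii)] $P$ has a wide class $Y$ with $Y\cap L_x=\emptyset$ and $P\setminus Y\subseteq N(x)$.
\end{itemize}
\end{define}

\begin{lem}\label{tile}
If $x\notin K$ does not improve $K$, then $\varphi_x(K)\geq-2\delta k$.
\end{lem}

\begin{proof}
Call a class of $K$ \emph{poor} if it contains fewer than $\delta k$ neighbours of $x$. As no piece satisfies~(i), some wide class $C$ of $K$ is poor. If a second class is poor, then
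\[
\bar d(x,K)\geq(a+b-2\delta)k\geq f_x(K)-2\delta k.
\]
Otherwise, as no piece satisfies~(ii), we have $|C\setminus L_x|<\delta k$. Then $|K\cap L_x|\geq(b-\delta)k$, and so $f_x(K)\leq(b+\delta)k$. Also $\bar d(x,K)\geq(b-\delta)k$, because $C$ is poor.
\end{proof}

Give each $v\in V$ the \emph{weight} $w(v):=2n-v$, so that $n\leq w(v)\leq 2n$. The weight of a set, or of a tiling, is the total weight of its vertices.

\begin{lem}\label{exchange}
Let $W$ be a set of at least $(r+1)k2^k$ vertices, each of which improves $K$. Then there is an $X\subseteq W$ with $|X|\leq k$ such that $G[K\cup X]$ has a $B(m)$-tiling of weight at least $w(K)+\delta sn$.
\end{lem}

\begin{proof}
There are at most $2^k$ pieces. By the pigeonhole principle, some set $X\subseteq W$ of $\omega s$ vertices has the property that all its members satisfy~(i) with the same $P$, or all satisfy~(ii) with the same $P$ and $Y$. Tile $K\setminus P$, which is a copy of $B((p-1)s)$, perfectly with copies of $B(m)$. It remains to deal with $P\cup X$.

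In case~(ii), replacing $Y$ with $X$ turns $P$ into another copy of $B(s)$, which we tile perfectly. Since $w(x)>w(y)+\delta n$ for all $x\in X$ and $y\in Y$, the weight rises by at least $\delta sn$.

In case~(i), we cover $P$ and at least $s$ vertices of $X$ by disjoint balanced complete $r$-partite graphs, as follows.
\begin{itemize}
\item If $\sigma<\omega$, cut each wide class of $P$ into parts of sizes $\sigma s$ and $(\omega-\sigma)s$. The first parts form a $K_r(\sigma s)$ with the remaining class of $P$. The second parts form a $K_r((\omega-\sigma)s)$ with any $(\omega-\sigma)s$ vertices of $X$.
\item If $\sigma=\omega$, then $P$ and $X$ form a $K_{r+1}(\omega s)$. Cut it into $r+1$ copies of $K_r(\omega s/r)$, each missing a different class.
\end{itemize}
The class sizes of these graphs are multiples of $hm$. Moreover, $K_r(hm)$ is perfectly tiled by $r$ copies of $B(m)$, with one neck in each class. So we obtain a $B(m)$-tiling covering $P$ and at least $s$ vertices of $X$, and the weight rises by at least $sn$.
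\end{proof}

\section{Almost perfect $B$-tilings in graphs}\label{almost}

Put $q:=prh$ and $J:=2hp^3$. For $j\geq1$, we apply the definitions and lemmas above to copies of $B(q^j)$ by taking $m:=q^{j-1}$. Then $ps=q^j$ and $k=hq^j$.

\begin{lem}\label{choice}
For some $j\in[J]$ there is a $B(q^j)$-tiling $\mathcal T$ in $G$ whose set $U$ of uncovered vertices has the following properties: $G[U]$ is $B(q^j)$-free, and there are at most $3\delta n^2/k$ pairs $(x,K)\in U\times\mathcal T$ such that $x$ improves $K$.
\end{lem}

\begin{proof}
For $0\leq j\leq J$, let $\mu_j$ be the maximum weight of a (possibly empty) $B(q^j)$-tiling in $G$. These numbers lie in $[0,2n^2]$, so some $j\in[J]$ satisfies
\begin{equation}\label{flat}
\mu_{j-1}-\mu_j\leq 2n^2/J.
\end{equation}
Let $\mathcal T$ be a $B(q^j)$-tiling of weight $\mu_j$. As weights are positive, $G[U]$ is $B(q^j)$-free.

We build a $B(m)$-tiling by examining each $K\in\mathcal T$ once. Initially all vertices of $U$ are unused. If at least $(r+1)k2^k$ unused vertices of $U$ improve $K$, then we \emph{replace} $K$ with the tiling from Lemma~\ref{exchange} and declare the vertices of $X$ used. Otherwise we simply cut $K$ into copies of $B(m)$. Suppose that $t$ tiles are replaced. Then $\mu_{j-1}\geq\mu_j+t\delta sn$, so~(\ref{flat}) gives
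\[
t\leq\frac{2n}{J\delta s}=\frac{\delta n}{k}.
\]

Now count the pairs $(x,K)\in U\times\mathcal T$ in which $x$ improves $K$, recalling that $|\mathcal T|\leq n/k$. At most $tn$ of them involve a replaced tile, and at most $tk\cdot n/k=tn$ involve a used vertex. Each tile lies in fewer than $(r+1)k2^k$ of the remaining pairs. Since $k\leq hq^J$ and $n$ is large, the total is at most $2tn+(r+1)2^kn\leq3\delta n^2/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bottle}]
Choose $p>24/(ab\eta^2)$, and let $j$, $\mathcal T$ and $U$ be given by Lemma~\ref{choice}. Each tile has a perfect $B$-tiling, so it suffices to show that $|U|\leq\eta n$. Suppose not. Since $q^j\leq q^J$ and $n$ is large, Lemma~\ref{excess}(b) applies to $U$. The set $U$ and the tiles partition $V$, so by~(\ref{super}),
\[
\frac{ab\eta^2n^2}{4}\leq\sum_{x\in U}\varphi_x(U)
\leq\sum_{x\in U}\varphi_x(V)+\sum_{x\in U}\sum_{K\in\mathcal T}\big(-\varphi_x(K)\big).
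\]
The first sum on the right is at most $\delta n^2$ by Lemma~\ref{excess}(a). The double sum has at most $n^2/k$ terms. A term is at most $2\delta k$ if $x$ does not improve $K$, by Lemma~\ref{tile}. There are at most $3\delta n^2/k$ other terms, and each is at most $k$ by~(\ref{super}). Therefore
\[
\frac{ab\eta^2n^2}{4}\leq\delta n^2+2\delta n^2+3\delta n^2=\frac{6n^2}{p},
\]
which contradicts the choice of $p$.
\end{proof}

\section{Concluding remarks}\label{conc}

Hyde, Liu and Treglown also prove a version of Theorem~\ref{main} for tilings that cover a prescribed proportion of the vertices~\cite[Theorem 1.5]{hlt}. They deduce it by applying Theorem~\ref{main} to a bottle graph with a relatively narrower neck, so that result no longer depends on the Regularity lemma either.

Our proof gives a bound on $n_0$ that is doubly exponential in a power of $1/\eta$, rather than of tower type. Indeed, fix $H$ and let $\eta\leq1/2$. We may take $p=O(\eta^{-2})$, so every tile has at most $k_0:=hq^J=\exp(O(\eta^{-7}))$ vertices. Theorem~\ref{es} is used only with the constant $\varepsilon=ab/4$. Bollob\'as and Erd\H{o}s~\cite{be} showed that every sufficiently large $u$-vertex graph exceeding the edge bound in that theorem contains $K_r(\lfloor c\log u\rfloor)$, where $c=c(r,\varepsilon)>0$. Hence Lemma~\ref{excess}(b) and Lemma~\ref{choice} require only $n\geq\exp(O(k_0))$, and we may take $n_0=\exp(\exp(O(\eta^{-7})))$, with the implied constant depending on $H$.

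\end{document}
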